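# Sharp mixing rates and simultaneous inference for quantile coherency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baruník and Kley proved a functional central limit theorem for rank-based quantile coherency at a single frequency, under exponential strong mixing. We find the exact polynomial mixing rate that this theorem needs. For bandwidths of order $n^{-\beta}$, it holds for all processes with $\alpha(k)=O(k^{-a})$ if and only if $a>1/\beta$. If the spectrum is Lipschitz in the quantile levels, the exact condition is $a>\min\{2,(3-\beta)/(1+\beta)\}$. Under the same conditions we prove a Gaussian approximation that is simultaneous over frequencies and quantile levels, and we obtain confidence bands.

## 1. Setting and previous results

We assume the following throughout.

* **(A1)** $(X_t)$ is strictly stationary in $\mathbb R^d$, with continuous marginal distribution functions $F_j$. Its strong mixing coefficients satisfy $\alpha(k)=O(k^{-a})$ for some $a>1$.
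* **(A2)** The kernel $W$ is real, even, of bounded variation and supported on $[-\pi,\pi]$, with $\int W=1$.
* **(A3)** The bandwidth $b=b_n$ satisfies $n^{\kappa-1}\le b=O(n^{-\beta})$ for large $n$, for some $\kappa,\beta\in(0,1)$.

These are the kernels and the bandwidth range of [1]. Put $U_{t,j}=F_j(X_{t,j})$. For $x=(j,\tau)$, with *level* $\tau\in[0,1]$, let
$$Y_t(x)=1\{U_{t,j}\le\tau\}-\tau,\qquad \gamma_k(x,y)=\mathbb EY_k(x)Y_0(y),$$
$$f(\omega;x,y)=\frac1{2\pi}\sum_k\gamma_k(x,y)e^{-ik\omega},\qquad f_n(\omega;x,y)=\int W(v)f(\omega-bv;x,y)\,dv .$$

Let $W_n(u)=\sum_l b^{-1}W((u+2\pi l)/b)$ and $\omega_r=2\pi r/n$, with $r$ taken modulo $n$. Set $p_r(\omega)=\frac{2\pi}nW_n(\omega-\omega_r)$ for $r\ne0$, and $p_0(\omega)=0$. With $\hat F_j$ the empirical distribution function, the estimator of [1] is
$$\hat G(\omega;x,y)=\frac1{2\pi n}\sum_rp_r(\omega)d_r(x)\overline{d_r(y)},\qquad d_r(j,\tau)=\sum_{t=0}^{n-1}1\{\hat F_j(X_{t,j})\le\tau\}e^{-it\omega_r}.$$

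Write $g_{xy}=g(\omega;x,y)$ and define
$$\mathcal R[g]=\frac{g_{xy}}{\sqrt{g_{xx}g_{yy}}},\qquad \mathcal R'_f[g]=\frac1{\sqrt{f_{xx}f_{yy}}}\Big(g_{xy}-\frac{f_{xy}}{2f_{xx}}g_{xx}-\frac{f_{xy}}{2f_{yy}}g_{yy}\Big).$$
An undefined ratio is set to $0$. The quantile coherency is $R=\mathcal R[f]$ and its estimator is $\hat R=\mathcal R[\hat G]$. We also put $R_n=\mathcal R[f_n]$.

For real sequences $p,p'$ let
$$\mathcal K(p,x,y;p',x',y')=\sum_r\Big[p_rp'_r\,f(\omega_r;x,x')\overline{f(\omega_r;y,y')}+p_rp'_{-r}\,f(\omega_r;x,y')\overline{f(\omega_r;y,x')}\Big].$$
We use two centred complex Gaussian fields, both Hermitian in $(x,y)$. The field $\mathbb H_n(\omega;x,y)$ has covariance
$$nb\,\mathcal K(p(\omega),x,y;p(\omega'),x',y').\tag{1}$$
For fixed $\omega$, the field $\mathbb H(\omega;x,y)$ has covariance
$$2\pi\Big(\int W^2\Big)\big[f_{xx'}\overline{f_{yy'}}+1\{\omega\in\pi\mathbb Z\}f_{xy'}\overline{f_{yx'}}\big].\tag{2}$$

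Expression (1) is a valid covariance, namely that of $\sqrt{nb}\sum_rp_r(\omega)\zeta_r(x)\overline{\zeta_r(y)}$. Here the $\zeta_r$, $0<r\le n/2$, are independent Gaussian fields with covariances $f(\omega_r;\cdot,\cdot)$, circular for $r<n/2$ and real for $r=n/2$, and $\zeta_{-r}=\overline{\zeta_r}$. When $W\ge0$, the same construction works with $\hat G$ in place of $f$.

**Previous results.** The main theorem of Baruník and Kley [1] assumes exponential mixing. It states that, for fixed $\omega$, the bias-corrected process $\sqrt{nb}(\hat R-R)$ converges weakly to $\mathcal R_f'[\mathbb H]$ over levels in $[\varepsilon,1-\varepsilon]$. It extends the univariate theorem of Kley, Volgushev, Dette and Hallin [2], which assumes geometric decay of indicator cumulants of all orders. To my knowledge these remain the best process-level results for this estimator.

Goto et al. [3] obtain uniformity in frequency under the same geometric condition, but only for the integrated spectrum. They describe its absence for the spectral density as a major roadblock to inference.

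More is known for ordinary spectral densities, which involve neither ranks nor levels. Rosenblatt [4] proved a pointwise limit theorem under strong mixing and cumulant conditions. Gaussian approximations uniform in frequency are given in [5], under exponential mixing and $1/b=o(n^{1/9})$, and in [6], under polynomial physical dependence. Tail spectral densities are treated in [7] under a different dependence condition.

## 2. New results

Put
$$a_*(\beta)=\min\Big\{2,\frac{3-\beta}{1+\beta}\Big\},\qquad\text{so that}\qquad 1<a_*(\beta)<1/\beta .$$
We consider two conditions.

* **(I)** $a>1/\beta$.
* **(II)** $a>a_*(\beta)$, and for some $\eta>1-\beta$ we have $|f(\omega;(j,\tau),y)-f(\omega;(j,\tau'),y)|\le C|\tau-\tau'|^\eta$ uniformly in all arguments.

**Theorem 1 (polynomial mixing).** Assume (I) or (II), and fix $\omega$. Then $\sqrt{nb}(\hat G-f_n)\Rightarrow\mathbb H$ in the supremum norm over all $x,y$. If $f(\omega;x,x)$ is bounded away from zero for levels in $[\varepsilon,1-\varepsilon]$, then
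$$\sqrt{nb}\,(\hat R-R_n)\Rightarrow\mathcal R'_f[\mathbb H]$$
in the supremum norm over those levels.

For a finite set $\Theta$ of triples $(\omega,x,y)$, let $\|g\|_\Theta=\max_\Theta\max(|\Re g|,|\Im g|)$.

**Theorem 2 (simultaneous inference).** Assume (I) or (II). There are $c,c_0>0$ with the following property. Fix $D$, and let $\Theta_n$ be any set of at most $n^D$ triples on which $f_{xx},f_{yy}\ge n^{-c_0}$. Then the Lévy distance between the laws of
$$\sqrt{nb}\,\|\hat R-R_n\|_{\Theta_n}\qquad\text{and}\qquad\|\mathcal R'_f[\mathbb H_n]\|_{\Theta_n}$$
is $O(n^{-c})$.

Suppose also that $W\ge0$, and fix $\vartheta\in(0,1)$. Let $\hat z$ be the $\vartheta$-quantile of the second law, computed with $\hat G$ in place of $f$. Then
$$\mathbb P\big(\sqrt{nb}\|\hat R-R_n\|_{\Theta_n}\le\hat z+1/\log n\big)\ge\vartheta-O(n^{-c}),$$
$$\mathbb P\big(\sqrt{nb}\|\hat R-R_n\|_{\Theta_n}\le\hat z-1/\log n\big)\le\vartheta+O(n^{-c}).$$

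Thus $\Theta_n$ may contain all Fourier frequencies and all pairs of levels $i/n$ at which the auto-spectra are at least $n^{-c_0}$. In particular the levels may approach $0$ and $1$. We do not optimise $c$ or $c_0$.

**Theorem 3 (both thresholds are sharp).** Let $b\asymp n^{-\beta}$ and $W\ge0$. Put $x=(1,\frac12)$ and $y=(2,\frac12)$. In each of the cases

* **(A)** $a=a_*(\beta)$, with $f$ Lipschitz in the levels,
* **(B)** $a=1/\beta$,

there is a bivariate process satisfying (A1) whose auto-spectra are bounded away from zero near the medians, and for which the conclusion of Theorem 1 fails. More precisely, no deterministic sequence $r_n$ makes $\sqrt{nb}(\hat R(0;x,y)-r_n)$ converge in law to $\mathcal R'_f[\mathbb H](0;x,y)$.

For example, when $b\asymp n^{-1/5}$ the exact requirement is $a>5$ in general, and $a>2$ for Lipschitz spectra.

**Recovering the centring of [1].** That paper takes $b=o(n^{-1/(2k+1)})$ and centres at $R+\mathcal R_f'[B^{(k)}]$, where
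$$B^{(k)}=\sum_{l=2}^k\frac{b^l}{l!}\Big(\int v^lW(v)\,dv\Big)\partial_\omega^lf .$$
If $a>2k+1$, then (I) holds and $\sum_l l^k\alpha(l)<\infty$, so $f_n=f+B^{(k)}+o(b^k)$ uniformly. Theorem 1 therefore gives their statement whenever $\sqrt{nb}\|B^{(k)}\|_\infty^2\to0$. This last condition is automatic for $k\le4$, and it is also used in the proof in [1]. Centring at $R_n$ removes the need for it.

**Removing the bias.** Put $\tilde w(k)=\int W(v)\cos(kbv)\,dv$. Then $f_n=\frac1{2\pi}\sum_k\tilde w(k)\gamma_ke^{-ik\omega}$ and $|1-\tilde w(k)|\le C\min(1,k^2b^2)$. Hence $f_n-f=O(b^s)$ uniformly, for $0<s\le2$ with $s<a-1$. Under (I) with $\beta>1/5$ we can choose $s$ with $\beta(2s+1)>1$. Then $R$ can replace $R_n$ in Theorems 1 and 2, after decreasing $c$ and $c_0$.

**Method.** We avoid cumulants of high order. We split the estimator into banded quadratic forms, truncate their local Fourier transforms, and apply the mixing inequality in a Hilbert space. This controls all frequencies and levels at once, with only a logarithmic loss.

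## 3. Tools

Write $L=\log n$ and $M=1/b$, and take $n$ large. The notation $A\lesssim B$ means $A\le CL^CB$. "With high probability" (w.h.p.) means with probability $1-O(n^{-c})$. Exponents $c>0$ depend only on $a,\beta,\kappa,\eta$. Constants $C$ may also depend on $d$, $W$, $D$ and the constants in the assumptions.

We extend the notation to $x=(j,A)$, where $A\subset[0,1]$ is an interval of length $|x|$, by setting $Y_t(x)=1\{U_{t,j}\in A\}-|x|$. Then $|\gamma_k(x,y)|\le|x|$, and $|\gamma_k(x,y)|\le\alpha(|k|)$ for $k\neq0$. Hence
$$\sum_k|\gamma_k(x,y)|\le C|x|^{1-1/a}.\tag{3}$$
So (I) implies (II) with $\eta=1-1/a$. In Sections 3–5 we assume only $a>a_*(\beta)$. Decreasing $a$ if necessary, we also take $a<3$ there.

### 3.1 Sums of weakly dependent blocks

Let $Z=(Z(\theta))_{\theta\in\Theta}$ be a finite real random vector that is a function of some of the $X_t$. Say that $Z$ has *factor bound* $\Gamma$ if $Z(\theta)=\langle\Phi,\psi_\theta\rangle$ in some Euclidean space, where

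* $\Phi$ is a function of the same $X_t$, with $\|\Phi\|\le\Gamma$;
* the $\psi_\theta$ are deterministic, with $\|\psi_\theta\|\le1$.

Factor bounds add under sums, by taking weighted direct sums. The array $ZZ^\top$ has factor bound $\Gamma^2$, by taking tensor products. Complex vectors are treated through their real and imaginary parts.

Let $\mathcal F_s=\sigma(X_t:t\le s)$. If $Z$ depends only on $(X_t)_{t\ge s+g}$, then
$$\mathbb E\big\|\mathbb E[Z\mid\mathcal F_s]-\mathbb EZ\big\|_\infty\le C\Gamma\alpha(g).\tag{4}$$
To see this, use the Hilbert-space covariance inequality of Dehling and Philipp [8]: for $\mathcal F_s$-measurable $\Phi'$ with $\|\Phi'\|\le1$,
$$|\mathbb E\langle\Phi',\Phi-\mathbb E\Phi\rangle|\le C\Gamma\alpha(g).$$
For simple random vectors this is the scalar mixing inequality combined with Grothendieck's inequality. Now take $\Phi'$ to be the unit vector in the direction of $\mathbb E[\Phi\mid\mathcal F_s]-\mathbb E\Phi$.

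A *test function of scale* $\Lambda\ge1$ is a function
$$\Psi(s)=\phi\Big(\Lambda^{-1}\log\sum_\theta e^{\Lambda s_\theta}\Big),\qquad |\phi^{(k)}|\lesssim\Lambda^k\quad(0\le k\le3).$$
This smoothing of the maximum, and its stability property used below, are as in [9]. The argument of $\phi$ is within $\Lambda^{-1}\log|\Theta|$ of $\max_\theta s_\theta$. Take $\phi$ to be a smoothed step and $\Lambda=n^{c/4}$. For $|\Theta|\le n^D$ this gives:

**(S)** If $|\mathbb E\Psi(S)-\mathbb E\Psi(\zeta)|\lesssim\Lambda^3n^{-c}$ for all test functions, then the laws of $\max S$ and $\max\zeta$ are at Lévy distance $\lesssim n^{-c/4}$.

**Lemma 4.** Let $h\ge1$ and $m\ge2$ be integers, and let $|\Theta|\le n^D$. For $0\le i<N$ let $Z_i\in\mathbb R^\Theta$ be a function of $(X_t)_{ih\le t<(i+2)h}$, with factor bound $\Gamma$ and $\|Z_i\|_\infty\le u$. Put $S_{\mathcal I}=\sum_{i\in\mathcal I}(Z_i-\mathbb EZ_i)$, and let $S$ be the full sum. Assume $\operatorname{Var}S_{\mathcal I}(\theta)\le v|\mathcal I|$ for all $\mathcal I$ and $\theta$.

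(a) For $z>0$,
$$\mathbb P\Big(\|S_{\mathcal I}\|_\infty>CL\big(\sqrt{v|\mathcal I|}+mu+z\big)\Big)\le n^{-D}+CN(mh)^{-a}\Big(\frac\Gamma z+\frac{m\Gamma^2}{z^2}\Big).$$

(b) Suppose $Nv\lesssim1$ and $mu+N(mh)^{-a}(\Gamma+m\Gamma^2)\le\varrho$, where $1/n\le\varrho\le1$. Let $\zeta$ be centred Gaussian, with covariance entrywise within $\Delta$ of that of $S$. Then every test function satisfies
$$|\mathbb E\Psi(S)-\mathbb E\Psi(\zeta)|\lesssim\Lambda^3\varrho^{1/4}+\Lambda^2\Delta .$$

*Proof.* Consider successive groups of at most $m'$ indices, separated by at least $m$ indices. Let $\xi_l$ be the centred sum over the $l$th group, and let $\mathcal G_l$ be the past up to the last time on which that group depends. The time gaps are at least $mh/2$. Define, with entrywise maximum norms,
$$A_1=\sum_l\|\mathbb E[\xi_l\mid\mathcal G_{l-1}]\|_\infty,\qquad A_2=\sum_l\|\mathbb E[\xi_l\xi_l^\top\mid\mathcal G_{l-1}]-\mathbb E\xi_l\xi_l^\top\|_\infty .$$
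By (4),
$$\mathbb EA_1\le CN\Gamma(mh)^{-a},\qquad\mathbb EA_2\le CNm'\Gamma^2(mh)^{-a}.\tag{5}$$

(a) Cut the indices into intervals of length $m$, intersect these with $\mathcal I$, and treat odd and even intervals separately. Each coordinate of $\sum_l(\xi_l-\mathbb E[\xi_l\mid\mathcal G_{l-1}])$ is a martingale with increments at most $4mu$. On $\{A_2\le z^2\}$ its predictable variation is at most $\sigma^2=v|\mathcal I|+z^2$.

By Freedman's inequality [10], the probability that this event holds and the martingale exceeds $t$ in modulus is at most $2\exp(-t^2/(2\sigma^2+8mut))$. Take a union bound over $\Theta$. Then bound $\mathbb P(A_1>z)$ and $\mathbb P(A_2>z^2)$ by (5) and Markov's inequality.

(b) We may assume $\Lambda\varrho^{1/2}\le1$, since otherwise the claim is trivial. Let $\pi_\theta(s)$ be the probability weights proportional to $e^{\Lambda s_\theta}$. The $k$th derivative of the smoothed maximum in direction $\xi$ is $\Lambda^{k-1}$ times the $k$th cumulant of $\xi_\theta$ under $\pi$. It follows that $\sum|\partial\Psi|\lesssim\Lambda$ and $\sum|\partial^2\Psi|\lesssim\Lambda^2$. It also follows that the third derivative of $\Psi$ in direction $\xi$ is $\lesssim\Lambda^3\sum_\theta\pi_\theta|\xi_\theta|^3$. Finally, $\pi_\theta(s+\xi)\le e^{2\Lambda\|\xi\|_\infty}\pi_\theta(s)$.

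Alternate big groups of $m'=m\lceil\varrho^{-1/2}\rceil$ indices with small groups of $m$ indices, starting with a big one. The small groups contain at most $N\varrho^{1/2}$ indices. By (a) with $z=\varrho^{1/4}$, deleting them changes $\mathbb E\Psi$ by $\lesssim\Lambda\varrho^{1/4}$. By Cauchy–Schwarz it changes the covariance by $\lesssim\varrho^{1/4}$. Covariances between different big groups total at most
$$CN\Gamma^2\sum_{k>m}(kh)^{-a}\le C\varrho .$$

The big sums satisfy $\|\xi_l\|_\infty\le4\varrho^{1/2}$. The numbers $\sigma_l^2=\max_\theta\mathbb E\xi_l(\theta)^2$ satisfy $\sum_l\sigma_l^2\lesssim1$. Replace the $\xi_l$ one at a time by independent centred Gaussians $\zeta_l$ with the same covariances, expanding $\Psi$ around $s_l=\sum_{k<l}\xi_k+\sum_{k>l}\zeta_k$.

By (5), the first- and second-order terms contribute $\lesssim\Lambda\mathbb EA_1+\Lambda^2\mathbb EA_2\lesssim\Lambda^2\varrho^{1/2}$. The remainders from the $\xi_l$ contribute
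$$\lesssim\Lambda^3\varrho^{1/2}\sum_l\mathbb E\sum_\theta\pi_\theta(s_l)\xi_l(\theta)^2\le\Lambda^3\varrho^{1/2}\Big(\sum_l\sigma_l^2+\mathbb EA_2\Big).$$
Those from the $\zeta_l$ contribute $\lesssim\Lambda^3\sum_l\mathbb E\|\zeta_l\|_\infty^3\lesssim\Lambda^3\sum_l\sigma_l^3\lesssim\Lambda^3\varrho^{1/2}$.

It remains to compare two centred Gaussian vectors. Interpolation and integration by parts give
$$|\mathbb E\Psi(\zeta')-\mathbb E\Psi(\zeta)|\lesssim\Lambda^2\|\operatorname{Cov}\zeta'-\operatorname{Cov}\zeta\|_\infty .\tag{6}$$
Apply this with $\zeta'=\sum_l\zeta_l$. ∎

### 3.2 Local Fourier transforms

Divide $(0,1]$ into $2^{\lceil\log_2n\rceil}$ equal *cells*, whose endpoints form the *grid*. Let $\mathcal A$ be the set of $x=(j,(\tau',\tau])$ with grid endpoints. We identify $(j,\tau)$ with $(j,(0,\tau])$.

Let $\Phi_t$ be the vector of all $Y_t(x)$ for which $x\in\mathcal A$ has a dyadic interval. Every grid interval is a disjoint union of $O(L)$ dyadic intervals. Therefore
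$$\|\Phi_t\|_1\le CL,\qquad Y_t(x)=\langle\Phi_t,\psi_x\rangle\ \text{ with }\ \|\psi_x\|\le CL^{1/2}\quad(x\in\mathcal A).$$
For an interval $I$ of integers put
$$\hat\Phi_I(\lambda)=\sum_{t\in I}e^{-it\lambda}\Phi_t,\qquad\Phi_I^*=\sup_\lambda\|\hat\Phi_I(\lambda)\|,\qquad\hat Y_I(\lambda;x)=\sum_{t\in I}e^{-it\lambda}Y_t(x).$$
By Cauchy–Schwarz and (3),
$$|\hat Y_I(\lambda;x)|\le CL^{1/2}\Phi_I^*,\qquad\mathbb E|\hat Y_I(\lambda;x)|^2\le C|I|\,|x|^{1-1/a}.\tag{7}$$

The next lemma is a uniform version of Rio's Fuk–Nagaev inequality. The use of random signs on dyadic intervals also follows Rio [11].

**Lemma 5.** If $|I|\le h\le n$ and $z\ge\sqrt hL^3$, then $\mathbb P(\Phi_I^*>z)\lesssim hz^{-a-1}$.

*Proof.* Since $\Phi_I^*\le ChL$, we may assume $z\le hL^2$. The function $\|\hat\Phi_I(\cdot)\|$ is $Ch^2L$-Lipschitz. Restricting $\lambda$ to $n^2$ equally spaced points therefore lowers its supremum by at most $z/2$.

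Let $\sigma$ be a vector of independent random signs. For any fixed complex vector $s$, the Paley–Zygmund inequality gives $\mathbb P(|\langle s,\sigma\rangle|\ge\|s\|/2)\ge3/16$. So it suffices to bound, for each fixed $\sigma$,
$$\mathbb P\Big(\max_\lambda\Big|\sum_{t\in I}e^{-it\lambda}\langle\Phi_t,\sigma\rangle\Big|>z/4\Big).$$
Apply Lemma 4(a) with block length $1$, $u=\Gamma=CL$, $v=CL^2$, $D=5$ and $m=\lceil z/L^3\rceil+1$, and with $mL$ in place of $z$. The threshold is at most $Cz/L$. The probability is at most $n^{-5}+Chm^{-a-1}\lesssim hz^{-a-1}$. ∎

**Lemma 6.** There are $\delta>0$ and integers $q\in[n^{1/(a+1)},\sqrt n]$ with the following property. For all $h\in[M,n^{1-\kappa/4}]$, the number $B=\min\{hL^2,\,q+\sqrt hL^3\}$ satisfies
$$nq^{-a-1}\le n^{-\delta},\qquad B^{3-a}\le n^{-\delta}h,\qquad B^2\le n^{-\delta}h^a,\qquad qB+B^2\le n^{-\delta}\sqrt{nh}.\tag{8}$$

*Proof.* Write $\ll$ for "smaller by a fixed power of $n$". Put $q_0=n^{1/(a+1)}$ and $k=\min(h,q_0)$. We claim that
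$$k^{3-a}\ll h,\qquad k^2\ll h^a,\qquad q_0k\ll\sqrt{nh}.$$

If $a>2$, the first two follow from $k\le h$. For the third, $q_0k\le q_0^{3/2}h^{1/2}$ and $q_0^3\ll n$.

If $a\le2$, then $a>a_*(\beta)$ means $\beta>(3-a)/(a+1)$, so $h\gg q_0^{3-a}$. Hence $h^a\gg q_0^{a(3-a)}\ge q_0^2$ and $nh\gg q_0^4$. This proves the claim.

Since $a>1$, the same three relations hold with $k=\sqrt h$. Also $h\ll\sqrt{nh}$. Finally, $B\lesssim\min(h,q)+\sqrt h$. So $q=\lceil q_0n^{\delta'}\rceil$ works for a sufficiently small $\delta'>0$. ∎

## 4. Banded quadratic forms

For a real sequence $p=(p_r)$ indexed modulo $n$, put $w_p(k)=\sum_rp_re^{-ik\omega_r}$. Define
$$[\mathbf y,\mathbf y']_p=\sum_{s,t=0}^{n-1}w_p(s-t)\mathbf y_s\mathbf y'_t,\qquad \mu(p;x,y)=\mathbb E[Y(x),Y(y)]_p,$$
$$Q(p;x,y)=[Y(x),Y(y)]_p-\mu(p;x,y).$$
Say that $p$ has *band* $h$ if $w_p(k)=0$ for $h\le k\le n-h$. Call $\mathbf e\in\mathbb R^n$ *small* if $\|\mathbf e\|_\infty\le1$ and $\|\mathbf e\|_1\le qL^2$.

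**Proposition 7.** There is $c_1>0$ with the following property. Let $h\in[M,n^{1-\kappa/4}]$ be an integer. Let $p$ range over at most $n^D$ sequences of band $h$ with $\|p\|_1\le C$, and let $x,y$ range over $\mathcal A$. The following hold uniformly in $p,x,y$.

(a) For any deterministic $\ell\in(0,1]$, w.h.p. $|Q(p;x,y)|\lesssim\sqrt{nh}\,(\ell^{c_1}+n^{-c_1})$ whenever $\min(|x|,|y|)\le\ell$.

(b) W.h.p., adding arbitrary small vectors to $Y(x)$ and $Y(y)$ changes $[Y(x),Y(y)]_p$ by $\lesssim n^{-c_1}\sqrt{nh}$.

(c) There are random vectors $Z_i(p;x,y)$, Hermitian in $(x,y)$, with three properties:

* w.h.p. $|Q-\sum_i(Z_i-\mathbb EZ_i)|\lesssim n^{-c_1}\sqrt{nh}$;
* the vectors $Z_i/\sqrt{nh}$ satisfy the hypotheses of Lemma 4(b) with $\varrho=n^{-c_1}$;
* the covariance of $\sum_iZ_i$ is $(2\pi n)^2\mathcal K+O(n^{1-c_1}h)$.

*Proof.* **Step 1: truncation.** Cut $[0,n)$ into $N=\lceil n/h\rceil$ consecutive blocks $I_0,\dots,I_{N-1}$ of length $h$, the last possibly shorter. Put $I_N=\emptyset$. For intervals $I,I'$ let
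$$P(I,I')=\sum_{s\in I,\,t\in I'}w_p(s-t)Y_s(x)Y_t(y)=\sum_rp_r\hat Y_I(\omega_r;x)\overline{\hat Y_{I'}(\omega_r;y)}.\tag{9}$$
By (7), $|P(I,I')|\lesssim\Phi_I^*\Phi_{I'}^*$. If both lengths are at most $h$, then also $\mathbb E|P(I,I')|\le Ch$. Set
$$V_i=P(I_i,I_i)+P(I_i,I_{i+1})+P(I_{i+1},I_i),\qquad Z_i=V_i\,1\{\max(\Phi^*_{I_i},\Phi^*_{I_{i+1}})\le B\}.$$
Then $[Y(x),Y(y)]_p$ equals $\sum_iV_i$ plus two corner terms, which pair $[0,h)$ with $[n-h,n)$.

Let $\Phi^*$ denote the maximum of $\Phi_I^*$ over at most four intervals of length at most $h$. The event $\{\Phi^*>B\}$ is empty unless $B\ge q$. Integrating Lemma 5 and using (8) gives
$$\mathbb P(\Phi^*>B)\lesssim n^{-\delta}h/n,\qquad\mathbb E[\Phi^{*2};\Phi^*>B]\lesssim hB^{1-a}1\{B\ge q\},\tag{10}$$
$$\mathbb E[\Phi^{*4};\sqrt hL^3<\Phi^*\le B]\lesssim hB^{3-a}\le n^{-\delta}h^2.\tag{11}$$

So w.h.p. $\Phi_I^*\le B$ for every block and for both corner intervals. On this event $Z_i=V_i$ for all $i$, and the centred corner terms are $\lesssim B^2$. Moreover
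$$\sum_i|\mathbb EV_i-\mathbb EZ_i|\lesssim nq^{-a}B\le qB .$$
With (8), this proves the first assertion of (c).

On the same event, $|\sum_tw_p(s-t)Y_t(y)|\lesssim B$ for every $s$, because the sum involves at most three blocks and one corner interval. So the terms linear in a small vector are $\lesssim qB$. For two small vectors, $|[\mathbf e,\mathbf e']_p|\lesssim q\min(q,h)\le qB$. This proves (b).

**Step 2: the parameters in Lemma 4.** Clearly $u\lesssim B^2$.

For the factor bound, let $I,I'$ be equal or adjacent blocks. Put $C_k=\sum\Phi_s\otimes\Phi_t$, summed over $s\in I$ and $t\in I'$ with $s-t=k$. Then
$$P(I,I')=\sum_{|k|<2h}w_p(k)\langle C_k,\psi_x\otimes\psi_y\rangle,\qquad\sum_{|k|<2h}|w_p(k)|^2\le Ch .$$
When $\Phi_I^*\le B$, Parseval's identity gives
$$\sum_k\|C_k\|^2=\frac1{2\pi}\int_{-\pi}^\pi\|\hat\Phi_I\|^2\|\hat\Phi_{I'}\|^2\le B^2\sum_{t\in I'}\|\Phi_t\|^2\lesssim B^2h .$$
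Thus $Z_i$ has factor bound $\Gamma\lesssim Bh$.

For the variance, suppose $\min(|x|,|y|)\le\ell$. On $\{\Phi^*\le\sqrt hL^3\}$ use (9), Jensen's inequality and (7). On the complement use (11). This gives $\mathbb E|Z_i|^2\lesssim h^2(\ell^{1-1/a}+n^{-\delta})$. For $k=|i-i'|\ge3$, mixing gives, for any two coordinates,
$$|\operatorname{Cov}(Z_i,Z_{i'})|\lesssim B^4(kh)^{-a}\lesssim n^{-\delta}h^2k^{-a}.\tag{12}$$
Hence $v\lesssim h^2(\ell^{1-1/a}+n^{-\delta})$.

Take $m=\lceil q/h\rceil+1$, so that $mh\ge\max(q,h)$. Then
$$\frac{mu}{\sqrt{nh}}\lesssim\frac{qB+B^2}{\sqrt{nh}},\qquad\frac{N\Gamma(mh)^{-a}}{\sqrt{nh}}\lesssim\frac{nq^{-a}B}{\sqrt{nh}},\qquad\frac{Nm\Gamma^2(mh)^{-a}}{nh}\lesssim\frac{B^2}{h^a}.$$
All three are $\lesssim n^{-\delta}$ by (8). This proves the second assertion of (c). Lemma 4(a), applied to $Z_i/\sqrt{nh}$ with $z=n^{-\delta/4}$, proves (a).

**Step 3: comparison with Gaussian data.** A superscript $\circ$ indicates that $Y$ is replaced by a centred Gaussian process with the same covariances.

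Let $|i-i'|\le2$, and let $\Phi^*$ refer to the blocks entering $Z_i$ and $Z_{i'}$. Expand a product of two coordinates $h^{-2}V_iV_{i'}$ by (9), separate real and imaginary parts, and polarise. The result is a linear combination, of bounded total weight, of fourth powers $T^4$. Each $T$ is $h^{-1/2}$ times a signed sum of four real or imaginary parts of variables $\hat Y_I(\lambda;x)$. We claim that
$$\mathbb E[T^4;\Phi^*\le B]=\mathbb E(T^\circ)^4+O(n^{-c}).\tag{13}$$

Let $\phi(t)=t^4\phi_0(t/L^4)$, where $\phi_0$ is smooth, compactly supported and equal to $1$ on $[-1,1]$. On $\{\Phi^*\le\sqrt hL^3\}$ we have $T^41\{\Phi^*\le B\}=\phi(T)$. By (11) and Lemma 5, the expectations of these two variables differ by $\lesssim n^{-\delta}+h^{(1-a)/2}$.

Now $T$ is a sum of at most $4h$ centred functions of single observations, each bounded by $4h^{-1/2}$. Apply Lemma 4(b) with $|\Theta|=1$, block length $1$ and $m=\lceil h^s\rceil$, where $1/(2a)<s<1/2$. We can take
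$$\varrho=C\big(h^{s-1/2}+h^{1/2-as}+h^{s(1-a)}\big)=O(n^{-c}).$$
So $\mathbb E\phi(T)=\mathbb E\phi(T^\circ)+O(n^{-c})$. Since $T^\circ$ is Gaussian with bounded variance, (13) follows.

By (10), $\mathbb EZ_i=\mathbb EV_i^\circ+O(hn^{-c})$, and both means are $O(h)$. Therefore
$$\operatorname{Cov}(Z_i,Z_{i'})=\operatorname{Cov}(V_i^\circ,V_{i'}^\circ)+O(h^2n^{-c})\qquad(|i-i'|\le2).$$
For $k=|i-i'|\ge3$ we have (12), and Wick's formula gives $|\operatorname{Cov}(V_i^\circ,V_{i'}^\circ)|\le Ch^4(kh)^{-2a}$. The Gaussian corner terms have variance $O(h^2)$, while $\sum_iV_i^\circ$ has variance $O(nh)$. So the covariances of $\sum_iZ_i$ and $Q^\circ$ differ by $O(n^{1-c}h)$.

**Step 4: the Gaussian covariance.** By Wick's formula, the covariance of $Q^\circ$ is
$$\sum_{s,t,s',t'}w_p(s-t)\overline{w_{p'}(s'-t')}\,\big[\gamma_{s-s'}(x,x')\gamma_{t-t'}(y,y')+\gamma_{s-t'}(x,y')\gamma_{t-s'}(y,x')\big].$$
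In the first term put $s'=s-k$ and $t'=t-l$. Dropping the constraints $s',t'\in[0,n)$ changes the sum over $s,t$ by at most $Ch\min(n,|k|+|l|)$. After summing against $|\gamma_k||\gamma_l|$, this error is $O(n^{1-c}h)$.

By orthogonality, the unconstrained sum over $s,t$ is $n^2\sum_rp_rp_r'e^{-i(k-l)\omega_r}$. The second term is treated in the same way and gives $p'_{-r}$ in place of $p'_r$. Summing over $k$ and $l$ gives $(2\pi n)^2\mathcal K$. ∎

## 5. An expansion of the rank-based estimator

Let $H_j$ be the empirical distribution function of the $U_{t,j}$. For $x=(j,\tau)$ put $\tau^*=\min\{1,\inf\{u:H_j(u)>\tau\}\}$. Let $\hat\tau$ and $\bar\tau$ be $\tau^*$ and $\tau$ rounded down to the grid. Write $\hat x=(j,\hat\tau)$ and $\bar x=(j,\bar\tau)$.

**Proposition 8.** Assume $a>a_*(\beta)$. There is a field $\mathbb Q_n(\omega;x,y)$, depending on $x,y$ only through $\bar x,\bar y$, with the following properties.

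(a) W.h.p. $\sup_x|\hat\tau-\tau|\lesssim n^{-1/2}$. Moreover, w.h.p.
$$\sqrt{nb}\,\big(\hat G(\omega;x,y)-f_n(\omega;\hat x,\hat y)\big)=\mathbb Q_n(\omega;x,y)+O(n^{-c}),$$
uniformly over all $x,y$ and over any given set of at most $n^D$ frequencies.

(b) Let $\mathcal L$ be a family of at most $n^D$ functionals $g\mapsto\Re\sum_{i\le D}z_i\,g(\omega^{(i)};x_i,y_i)$ with $\sum|z_i|\le1$. The laws of their maxima at $\mathbb Q_n$ and at $\mathbb H_n$ are at Lévy distance $O(n^{-c})$.

(c) For fixed $\omega$, $\mathbb Q_n\Rightarrow\mathbb H$ in the supremum norm.

*Proof.* **Ranks.** By Lemma 5, w.h.p. $\Phi^*_{[0,n)}\le\sqrt nL^3$. By (7) and monotonicity, $\sup_u|H_j(u)-u|\lesssim n^{-1/2}$ on this event. This gives the bound on $\hat\tau-\tau$.

Next apply Lemma 4(a) to the centred cell indicators. Take block length $1$, $u=1$, $\Gamma=CL$, $v=Cn^{1/a-1}$ and $m=z=q$. Since $n^{1/(2a)}\le q$, w.h.p. every cell contains at most $qL^2$ observations of each component.

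Almost surely $\hat F_j(X_{t,j})=H_j(U_{t,j})$, and no $U_{t,j}$ lies on the grid. Hence, even in the presence of ties,
$$1\{\hat F_j(X_{t,j})\le\tau\}=1\{U_{t,j}<\tau^*\}=\hat\tau+Y_t(\hat x)+\mathbf e_t ,$$
where $\mathbf e$ is small. Constants contribute nothing because $p_0(\omega)=0$. Thus
$$2\pi n\,\hat G(\omega;x,y)=[Y(\hat x)+\mathbf e,\;Y(\hat y)+\mathbf e']_{p(\omega)}.\tag{14}$$

**The mean.** We have $\mu(p(\omega);x,y)=n\sum_k(1-|k|/n)_+w_{p(\omega)}(k)\gamma_k(x,y)$. Here $w_{p(\omega)}(k)$ is a Riemann sum for $\tilde w(k)e^{-ik\omega}$, with one term of size $O(M/n)$ omitted. The integrand has variation $O(M+|k|)$. Therefore
$$\Big|\frac{\mu(p(\omega);x,y)}{2\pi n}-f_n(\omega;x,y)\Big|\le C\sum_k|\gamma_k|\min\Big(1,\frac{M+|k|}n\Big)\lesssim\frac Mn+n^{1-a}.$$
This is $O(n^{-c}\sqrt{M/n})$. For $a\le2$ this uses $\beta>(3-a)/(1+a)\ge3-2a$.

**Decomposition into bands.** Write $p=p(\omega)$. By (A2),
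$$\|p\|_1\le C,\qquad\|p\|_\infty\le CM/n,\qquad\sum_r|p_{r+1}-p_r|\le CM/n .$$
The Fejér weights $\varphi^h_r=(nh)^{-1}|\sum_{t=0}^{h-1}e^{it\omega_r}|^2$ sum to $1$ and have band $h$. They satisfy $\varphi_r^h\le n/(4hr^2)$ for $0<|r|\le n/2$. So the cyclic convolution $p*\varphi^h$ has band $h$, and
$$\|p-p*\varphi^h\|_1\le\frac{CM}n\sum_{|r|\le n/2}|r|\varphi_r^h\lesssim M/h .\tag{15}$$

Put $\epsilon=\min(\kappa/2,c_1/12)$ and $h_i=2^i\lceil Mn^\epsilon\rceil$. Let $i_1$ be the last index with $h_{i_1}\le n^{1-\kappa/4}$. Decompose
$$p=p^0+\sum_{i=1}^{i_1}p^i+p^\infty,\qquad p^0=p*\varphi^{h_0},\qquad p^i=p*(\varphi^{h_i}-\varphi^{h_{i-1}}).$$
Define
$$\mathbb Q_n(\omega;x,y)=\frac{Q(p^0;\bar x,\bar y)}{2\pi\sqrt{nM}} .$$

We now estimate the contribution of each piece to the right side of (14), minus its mean $\mu(\cdot\,;\hat x,\hat y)$. All the bounds hold w.h.p.

* For each of the $O(L)$ pieces $p^i$ with $1\le i\le i_1$, use (15) and Proposition 7(a),(b). The contribution is $\lesssim(M/h_i)\sqrt{nh_i}\le n^{-\epsilon/2}\sqrt{nM}$.
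* For $p^\infty$, all Fourier sums of the two vectors in (14) are $\lesssim\sqrt n+q\lesssim\sqrt n$. Using (7) for the mean, the contribution is $\lesssim n\|p^\infty\|_1\lesssim Mn^{\kappa/4}\le n^{-\kappa/4}\sqrt{nM}$.
* For $p^0$, Proposition 7(b) removes $\mathbf e$ and $\mathbf e'$. By bilinearity, $Q(p^0;\hat x,\hat y)-Q(p^0;\bar x,\bar y)$ is a signed sum of two values of $Q$, each with one interval of length at most $n^{-1/3}$. By Proposition 7(a), the contribution is $Q(p^0;\bar x,\bar y)$ up to an error $\lesssim n^{\epsilon/2-c_1/3}\sqrt{nM}$.

This proves (a).

**Proof of (b).** Take the $Z_i$ of Proposition 7(c) for the sequences $p^0$, and put $S=\sum_i(Z_i-\mathbb EZ_i)/(2\pi\sqrt{nM})$. W.h.p. $|S-\mathbb Q_n|\lesssim n^{\epsilon/2-c_1}$.

The covariance of $S$ is $nb\,\mathcal K+O(n^{\epsilon-c_1})$, with $\mathcal K$ evaluated at the sequences $p^0$ and the rounded levels. Both $p$ and $p^0$ have supremum norm $O(M/n)$. So by (15), replacing $p^0$ by $p$ changes the covariance by $\lesssim n^{-\epsilon/2}$. By (3), undoing the rounding changes it by $O(n^{1/a-1})$. Thus the covariance of $S$ is within $O(n^{-c})$ of (1). By Hermitian symmetry the same holds for all covariances of real and imaginary parts.

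The functionals in $\mathcal L$ preserve the bounds $u,v,\Gamma$ up to constants. Apply Lemma 4(b) to their values at $Z_i/\sqrt{nh_0}$, with the scale multiplied by $\sqrt{h_0/M}$. The error for a test function is
$$\lesssim\Lambda^3n^{3\epsilon/2-c_1/4}+\Lambda^2n^{-c}.$$
Now (S) gives (b).

**Proof of (c).** Fix $\omega$. By (A1), $f$ is uniformly Hölder continuous in frequency. Also
$$nb\sum_rp_r(\omega)^2=2\pi\int W^2+O(M/n).$$
If $\omega\in\pi\mathbb Z$, then $p_{-r}(\omega)=p_r(\omega)$. Otherwise $p_r(\omega)p_{-r}(\omega)=0$ for large $n$. So (1) and (2) differ by $O(n^{-c})$, uniformly in the levels. By (6), statement (b) then holds at this frequency with $\mathbb H$ in place of $\mathbb H_n$.

Taking a single functional gives convergence of the finite-dimensional distributions. By (3), the increments of $\mathbb H$ have variance $O(\text{distance}^{1-1/a})$, so $\mathbb H$ has a continuous version. Finally, let $\mathcal L$ consist of half the real and imaginary parts of all increments between grid points at distance at most $\rho$. Letting $n\to\infty$ and then $\rho\to0$ gives asymptotic equicontinuity. ∎

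## 6. Proofs of Theorems 1 and 2

By (3) it suffices to treat (II). W.h.p. and uniformly,
$$\sqrt{nb}\,|f_n(\omega;\hat x,\hat y)-f_n(\omega;x,y)|\lesssim n^{(1-\beta-\eta)/2}.$$
So Proposition 8(a) gives, w.h.p.,
$$\sqrt{nb}\,(\hat G-f_n)=\mathbb Q_n+O(n^{-c}).\tag{16}$$
The first claim of Theorem 1 follows from Proposition 8(c). The second follows by Taylor expansion of $\mathcal R$ at $f_n$, since $f_n\to f$ uniformly.

For Theorem 2, note that $\mathbb H_n$ has bounded variance. By Proposition 8(b), w.h.p. $|\mathbb Q_n|\le L$ on any given set of polynomial size. On such a set $\hat G-f=O(n^{-c})$.

Where the auto-spectra are at least $n^{-c_0}/2$, the first two derivatives of $\mathcal R$ are $O(n^{3c_0})$. For sufficiently small $c_0$, Taylor's formula and (16) therefore give, w.h.p.,
$$\sqrt{nb}\,(\hat R-R_n)=\mathcal R_f'[\mathbb Q_n]+O(n^{-c})\quad\text{on }\Theta_n .$$
The coefficients of $\mathcal R_f'$ have absolute sum at most $2n^{c_0}$. Apply Proposition 8(b) to the functionals $\pm\Re\mathcal R'_f/(2n^{c_0})$ and $\pm\Im\mathcal R'_f/(2n^{c_0})$. Rescaling multiplies the Lévy distance by at most $2n^{c_0}$. For small $c_0$ this proves the first claim.

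W.h.p. $\hat G-f=O(n^{-c})$ at all Fourier frequencies and all frequencies of $\Theta_n$, for all pairs of levels occurring in $\Theta_n$. Substituting $\hat G$ for $f$ then changes the covariance of $\mathcal R_f'[\mathbb H_n]$ by $O(n^{6c_0-c})$.

Let $F$ be the distribution function of $\sqrt{nb}\|\hat R-R_n\|_{\Theta_n}$. By (6) and (S), for small $c_0$ the plug-in law is w.h.p. within Lévy distance $\epsilon_n=O(n^{-c})$ of $F$. On that event
$$F^{-1}(\vartheta-\epsilon_n)-\epsilon_n\le\hat z\le F^{-1}(\vartheta+\epsilon_n)+\epsilon_n .$$
These bounds are deterministic, and $\epsilon_n<1/\log n$. Both coverage inequalities follow. ∎

## 7. Proof of Theorem 3

We use heavy-tailed holding times, in the spirit of the examples of Doukhan, Massart and Rio [12]. In this section $K$ is a large parameter. The constants $c,C$ do not depend on $K$, and $n\to\infty$ with $K$ fixed.

### 7.1 The common construction

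Let $T_i$, $i\in\mathbb Z$, be i.i.d. positive integers. Let $\mathbb P(T_i=m)=Km^{-a-2}$ for $m\ge m_0$, and put the remaining mass at $1$. Choose $m_0$ so large that $\mathbb E[T_0^2;T_0>1]\le1/100$. Define
$$J(t)=\min\{i\le t:i+T_i>t\},\qquad\mathcal J_i=\{t:J(t)=i\}\subset[i,i+T_i).$$
The minimum exists almost surely by Borel–Cantelli.

Call $i$ *fresh* if $J(i)=i$. This event is independent of $T_i$ and has probability at least $1-\mathbb E(T_0-1)\ge0.99$. On it, $\mathcal J_i=[i,i+T_i)$.

Summing over the value of $J(0)$ and using stationarity gives, for bounded $g$ and $w$,
$$\sum_kw(k)\,\mathbb E\big[g(T_{J(0)});J(k)=J(0)\big]=\mathbb E\Big[g(T_0)\sum_{s,t\in\mathcal J_0}w(s-t)\Big].\tag{17}$$

For $j=1,2$ take fair signs $\sigma_{i,j}$ and uniform variables $V_{t,j}$ on $(0,1)$, all independent of each other and of the $T_i$. Put $\xi_{t,j}=\sigma_{J(t),j}$. In both examples $X_t$ is a function of $(T_{J(t)},\xi_t,V_t)$, and $X_{t,j}$ has sign $\xi_{t,j}$.

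The future $(X_t)_{t\ge k}$ agrees with a function of the variables with positive index, unless some $i\le0$ has $i+T_i>k$. Hence
$$\alpha(k)\le2\sum_{m\ge k}\mathbb P(T_0>m)=O(k^{-a}).$$

At the medians, $Y_t=-\xi_{t,j}/2$. By (17), $\sum_{k\ne0}\mathbb P(J(k)=J(0))\le1/100$. So the auto-spectra at the medians lie in $[0.99,1.01]/(8\pi)$, and by (3) they stay bounded away from zero nearby. The cross-spectrum at the medians is $0$. The limit in question is therefore $N(0,2\pi\int W^2)$, whatever the value of $K$.

It suffices to prove the following statement.

**(∗)** Along a subsequence, the law of $\sqrt{nb}\hat R(0;x,y)$ gives mass at least $c$ to each of two opposite half-lines, and the distance between these half-lines tends to infinity with $K$.

For large $K$, no translates of such laws can converge to that fixed normal law.

Write $w=w_{p(0)}$. Since $W\ge0$, both $w$ and $\tilde w$ are real and nonnegative definite. For large $n$, both are at least $1/2$ on $|k|\le M/4$.

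### 7.2 Case (A): long runs

Let $X_{t,j}=\xi_{t,j}V_{t,j}$ and $\nu(\tau)=\min(\tau,1-\tau)$. Averaging over $V_{t,j}$ turns $Y_t(j,\tau)$ into $-\nu(\tau)\xi_{t,j}$. Thus
$$\gamma_k((j,\tau),(j',\tau'))=\nu(\tau)\nu(\tau')\,\mathbb E\xi_{k,j}\xi_{0,j'},$$
except when $k=0$ and $j=j'$, where it equals $\min(\tau,\tau')-\tau\tau'$. So $f$ is Lipschitz in the levels.

Let $\mathsf A=(w(s-t))_{0\le s,t<n}$. This matrix is nonnegative definite and annihilates constants. It satisfies $\operatorname{tr}\mathsf A\le Cn$ and $\operatorname{tr}\mathsf A^2\le CnM$.

Put $\ell=\frac14\min(M,n^{1/(a+1)})$. Since $a=a_*(\beta)$, we have $\ell^{3-a}\asymp M$. The number of $i\in[0,n/2]$ with $T_i\in[\ell/2,\ell]$ is binomial, with mean $\lambda\ge cKn\ell^{-a-1}\ge cK$. The expected number of these that are not fresh is at most $\lambda/100$. By Chebyshev's and Markov's inequalities, for large $K$ at least $\lambda/4$ of them are fresh with probability at least $1/2$.

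Given the $T_i$, the variable $\xi_1^\top\mathsf A\xi_2$ is a bilinear form in independent signs. Each of the fresh indices above contributes a coefficient of size at least $\ell^2/8$. On that event the conditional variance is therefore at least $c\lambda\ell^4\ge cKnM$. The fourth moment of such a form is at most $9$ times its squared variance. By Paley–Zygmund,
$$\mathbb P\big(|\xi_1^\top\mathsf A\xi_2|\ge c\sqrt{KnM}\big)\ge1/32 .\tag{18}$$

We now pass to ranks. Take $n$ even and put $\hat\xi_{t,j}=1-2\cdot1\{\hat F_j(X_{t,j})\le\frac12\}$. Given $\xi$, the vector $\hat\xi_j$ is obtained from $\xi_j$ by flipping a uniformly chosen subset of the entries that carry the majority sign. This happens independently for $j=1,2$. The flipped proportion $\pi_j$ of those entries tends to $0$ in probability.

The conditional mean of $\hat\xi_j$ is $(1-\pi_j)\xi_j$ plus a constant vector, and its conditional covariance matrix is at most $8\pi_j\mathrm{Id}$. Also $\mathbb E\|\mathsf A\xi_j\|^2\le1.01\operatorname{tr}\mathsf A^2$. It follows that
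$$\hat\xi_1^\top\mathsf A\hat\xi_2=(1-\pi_1)(1-\pi_2)\,\xi_1^\top\mathsf A\xi_2+o_P(\sqrt{nM}),\qquad\mathbb E\,\hat\xi_j^\top\mathsf A\hat\xi_j\le Cn .$$

Now
$$\hat R(0;x,y)=\frac{\hat\xi_1^\top\mathsf A\hat\xi_2}{\sqrt{\hat\xi_1^\top\mathsf A\hat\xi_1\cdot\hat\xi_2^\top\mathsf A\hat\xi_2}} .$$
By (18) and Markov's inequality, $\mathbb P(\sqrt{nb}|\hat R|\ge c\sqrt K)\ge1/50$ for large even $n$. Changing the sign of the first component shows that the law of $\hat R$ is symmetric. This proves (∗).

### 7.3 Case (B): the effect of ranks

Let $X_{t,2}=\xi_{t,2}V_{t,2}$, and
$$X_{t,1}=\begin{cases}1/(T_{J(t)}+V_{t,1})&\text{if }\xi_{t,1}=\xi_{t,2}=1,\\ \xi_{t,1}(1+V_{t,1})&\text{otherwise.}\end{cases}$$

Since $a=1/\beta>a_*(\beta)$, Proposition 8 applies. It shows that $\sqrt{nb}(\hat G(0;x,y)-f_n(0;\hat x,\hat y))$ has a centred normal limit with variance at most $C$. It also shows that the estimated auto-spectra are consistent. It remains to study the random centring $f_n(0;\hat x,\hat y)$.

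For $\tau\le1/2$, the variables $Y_t(1,\tau)$ do not involve the signs $\sigma_{i,2}$ or the variables $V_{s,2}$. Hence $f_n(0;(1,\tau),(2,\tau'))=0$.

For $1/2<\tau\le3/4$, put $g_\tau(m)=\mathbb P\big(m+V_{0,1}\ge1/F_1^{-1}(\tau)\big)$. Averaging over the signs and the uniform variables gives
$$\gamma_k((1,\tau),(2,\tau'))=-\tfrac14\nu(\tau')\,\mathbb E\big[g_\tau(T_{J(0)});J(k)=J(0)\big].$$
By (17),
$$f_n(0;(1,\tau),(2,\tau'))=-\frac{\nu(\tau')}{8\pi}\,\mathbb E\Big[g_\tau(T_0)\sum_{s,t\in\mathcal J_0}\tilde w(s-t)\Big].\tag{19}$$
The inner sum is nonnegative.

Take $\ell=\lceil(K\sqrt n)^{1/a}\rceil$, which is $o(M)$. Then
$$\tau_n:=F_1(1/\ell)\le\tfrac12+\tfrac14\mathbb E[T_0;T_0\ge\ell]\le\tfrac12+Cn^{-1/2}.$$
For $\tau_n<\tau\le3/4$ we have $g_\tau(m)=1$ for all $m\ge\ell$. Restrict the expectation in (19) to the event that $0$ is fresh and $\ell\le T_0\le2\ell$. The expectation is then at least
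$$cK\ell^{1-a}\ge cK^{1/a}n^{(\beta-1)/2}\ge cK^{1/a}(nb)^{-1/2}.$$

Finally we find the law of the level $\hat\tau$ of $\hat x$. By (3), for each fixed $s$,
$$\sqrt n\,\big(H_1(\tfrac12+s/\sqrt n)-H_1(\tfrac12)\big)\to s\quad\text{in }L^2 .$$
The central limit theorem holds for bounded stationary sequences with $\sum_k\alpha(k)<\infty$ (see [11]), so it applies to $H_1(\frac12)$. Together these give
$$\sqrt n(\hat\tau-\tfrac12)\Rightarrow N\big(0,2\pi f(0;x,x)\big),$$
and the variance is at least $0.99/4$. The level of $\hat y$ tends to $1/2$ in probability.

Hence $\sqrt{nb}f_n(0;\hat x,\hat y)$ equals $0$ with asymptotic probability at least $1/2$. It is at most $-cK^{1/a}$ with asymptotic probability at least $c$. This proves (∗), and with it Theorem 3. ∎
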